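# Large Attraction Basins in Spherical Glasses with Exponentially Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results on how a zero-temperature quench divides phase space among the minima of a spherical spin glass. In every model with at least two interaction orders, an exponentially small fraction of the minima attracts almost the whole sphere. In an explicit class of models, the quench is concentrated on $e^{\delta N}$ small regions, where $\delta$ can be arbitrarily small while the configurational entropy per spin is arbitrarily large. Finally, if one interaction order grows with $N$, there are models with extensive configurational entropy in which four minima attract almost everything. No signal is planted in any of these models.

## I. Introduction

The number of minima of a landscape says little about the outcome of a quench unless their basins have comparable volumes. Chandra and Ioffe [1] argued that in simple glasses they never do. They also proposed a second type of glass, with exponentially many minima but with one basin whose relative volume $\mathcal P$ satisfies $N^{-1}\ln(1/\mathcal P)\ll1$, and is perhaps only polynomially small. Their evidence was a finite-time numerical solution of the dynamical equations of a mixed two- and three-spin model. Here we prove that the distribution is broad in all mixed models, and that glasses of the second type exist.

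Let $\sigma$ lie on the unit sphere $S\subset\mathbb R^N$, and write $H=-Nu$ with $u=\sum_{n\ge1}u_n$. The $u_n$ are independent centered Gaussian homogeneous polynomials with
$$\mathbb E\,u_n(\sigma)u_n(\sigma')=\frac{w_n(\sigma\cdot\sigma')^{n+1}}{(n+1)N}.$$
Finitely many weights $w_n\ge0$ are nonzero, and they sum to one. Put
$$f(q)=\sum_n w_nq^n,\qquad K=f'(1),\qquad \mu_c=2\sqrt K,$$
and assume $K>1$. In the customary notation $f=\xi'$. The family of Ref. [1] is $f=xq+(1-x)q^2$. The quench is the flow
$$\dot\sigma=\nabla^\perp u=\nabla u-\mu\sigma,\qquad \mu=\sum_n m_n,\qquad m_n=\sigma\cdot\nabla u_n=(n+1)u_n. \tag{1}$$
A *state* is a local minimum of $H$, and $N_s$ is the number of states. The *basin* of a state is the set of points that converge to it as $t\to\infty$ at fixed $N$. Volumes are fractions of the sphere.

Much is known about counting. The mean of $N_s$ is $e^{N\Sigma+o(N)}$, and it is dominated by states with $u\approx E_*$ [2], where
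$$\Sigma=\frac12\ln K-\frac{K-1}{K+1}>0,\qquad E_*=\frac{2\sqrt K}{K+1}<1. \tag{2}$$
Typical counts have been obtained by second moments for pure and nearly pure models [3], and studied with replicas in general [4].

Less is known about which states a quench selects. Barrat and Franz [5] studied basins using the dynamical equations, which were later justified [6]. For mixed models, the limiting energy has been studied numerically [7] and under an aging ansatz. That ansatz predicts that the ground-state energy is reached when replica symmetry breaking is full [8].

On the rigorous side, Sellke [9] showed that low-temperature Langevin dynamics reaches the shallowest level at which approximate minima exist. In mixed models the resulting bound falls short of $E_*$. Huang and Sellke [10] bound the depth reachable at $N$-independent times, and this excludes the ground state for $x<1$ in the family of Ref. [1]. Kent-Dobias [11] suggested, without an argument, that gradient descent does at least as well as $E_*$. Large basins among many minima have been found when a signal is planted [12]. We know of no previous proof of any of the three statements below.

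1. In every mixed model the quench goes strictly deeper than $E_*$, and the distribution of basins is exponentially broad. This covers $0<x<1$ in Ref. [1] and proves the suggestion of Ref. [11] for these models.
2. Suppose each octave of interaction orders above two contributes at most $\varepsilon$ to $K$. Then the quench is confined to $\exp(60N\varepsilon\ln\frac1\varepsilon)$ small balls, however large $\Sigma$ is. Here, as in Ref. [1], $N\to\infty$ precedes $t\to\infty$.
3. If one interaction order grows fast enough with $N$, then $\ln N_s$ can be of order $N$ while the largest basin has volume at least $\frac14-o(1)$.

Section II presents the tools and Section III the three theorems. Section IV discusses their scope. The dynamical lemmas are proved in Appendix I and the counting lemmas in Appendix II.

## II. The Approach

We do not solve the aging problem. We derive an inequality that the quench must obey, and count the places where it can hold. If they are few, one of them has a large basin. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$.

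We use three standard facts for fixed $f$. Let $W(\sigma)$ be the Euclidean Hessian of $u$ restricted to the tangent space, so that the spherical Hessian is $W-\mu$. Let $\rho_K$ be the semicircle law on $[-2\sqrt K,2\sqrt K]$.

**(F1)** At a fixed point, $\nabla^\perp u$, $W$ and the $m_n$ are independent. The components of $\nabla^\perp u$ have variance $1/N$, $W$ is a GOE matrix with off-diagonal variance $K/N$, and $m_n$ has variance $(n+1)w_n/N$. Almost surely $u$ is a Morse function, so the basins fill $S$ up to a null set [2].

**(F2)** W.h.p. the derivatives of each $u_n$ of order at most three are bounded in operator norm on $|\sigma|\le2$, by a constant independent of $N$ [10].

**(F3)** W.h.p. the empirical spectral law of $W(\sigma)$ is within $o(1)$ of $\rho_K$, uniformly on $S$. This follows from GOE concentration at speed $N^2$, a net, and (F2) [13].

By (F2), the time-$t$ map of (1) has an $N$-independent Lipschitz constant. Concentration on the sphere therefore gives the following. If half of $S$ is mapped into a set, then all but $e^{-cN}$ of $S$ is mapped into any fixed neighborhood of that set, with $c>0$ depending on $t$ and the neighborhood.

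**Lemma 1.** *Start (1) from a uniform point. For each $t$ there are a number $v(t)$ and a finite positive measure $\nu_t$ on $[0,1]$, with moments $A_n=\int c^n\,d\nu_t$, such that in probability*
$$m_n(\sigma_t)\to(n+1)w_nA_n,\qquad |\nabla^\perp u(\sigma_t)|\to v(t).$$
*Write $E(t)=\sum w_nA_n$ and $\mu(t)=\sum(n+1)w_nA_n$ for the limits of $u$ and $\mu$.*

*(a) $\sum w_nA_n^2\le1$. As $t\to\infty$, $E(t)$ increases to a limit $E_\infty\le1$, $v(t)\to0$, and $\liminf\mu(t)\ge\mu_c$.*

*(b) Let $\lambda$ be a probability vector on $\{n:w_n>0\}$, and put $A_\lambda=\sum\lambda_nA_n$ and $L^2=\sum\lambda_n^2/w_n$. Then at every time*
$$\mu A_\lambda+Lv\ \ge\ 1+\int f'(c)\Big(A_\lambda-L\sqrt{2(1-c)}\Big)_+d\nu_t(c). \tag{3}$$

The measure $\nu_t$ is the distribution of the correlation $C(t,t')$ weighted by the response $R(t,t')\,dt'$. Inequality (3) assumes neither ultrametricity, nor monotone correlations, nor loss of memory.

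For the counting, define
$$\Omega(\mu)=\int\ln|\mu-\omega|\,\rho_K(d\omega),\qquad \Gamma(m)=\frac12+\Omega\Big(\sum m_n\Big)-\sum_{w_n>0}\frac{m_n^2}{2(n+1)w_n}.$$
Recall that $\Omega=\frac12\ln K-\frac12+\mu^2/4K$ for $|\mu|\le\mu_c$, and that $\Omega'\le K^{-1/2}$ for $\mu\ge\mu_c$.

**Lemma 2.** *(a) If at least two weights are nonzero and $E'>E_*$, there is $c>0$ such that w.h.p. at most $e^{N(\Sigma-c)}$ states have $u\ge E'$.*

*(b) Let $B$ be a compact set of vectors $m$, and let $r,\delta>0$. There is $\eta>0$ such that w.h.p. the set*
$$\{\sigma:\ |\nabla^\perp u|\le\eta,\ \operatorname{dist}(m(\sigma),B)\le\eta\}$$
*is covered by at most $\exp N(\max_B\Gamma+\delta)$ balls of radius $r$.*

We must also know that the states counted by (2) exist in a typical sample.

**Lemma 3.** *$N^{-1}\ln N_s\to\Sigma$ in probability.*

## III. Results

### A. The distribution is broad in every mixed model

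**Theorem 1.** *Suppose at least two weights are nonzero, and let $w_*$ be the product of the first two nonzero weights. Then*
$$E_\infty-E_*\ \ge\ \frac{w_*(1-E_\infty^2)^2}{2K^2(K+1)},\qquad\text{and hence } E_\infty>E_*. \tag{4}$$
*Moreover, for some $c>0$, w.h.p. there are at most $e^{-cN}N_s$ states whose basins together have volume at least $1-e^{-cN}$.*

In particular, the largest basin exceeds the mean basin $1/N_s$ by an exponential factor.

*Proof.* Take $\lambda=w$ in (3), so that $L=1$ and $A_\lambda=E$. Use $(y)_+\ge cy$ for $c\in[0,1]$, together with $\int cf'\,d\nu_t=\mu-E$. This gives
$$1-E^2-v\le\int cf'(c)\sqrt{2(1-c)}\,d\nu_t. \tag{5}$$
If $n_0$ is the lowest degree in $f$, then on $[0,1]$
$$Kf-cf'=\sum_{n<n'}w_nw_{n'}(n'-n)(c^n-c^{n'})\ge w_*c^{n_0}(1-c)\ge\frac{w_*}{K}\,cf'(c)(1-c).$$
The left side integrates to $(K+1)E-\mu$. Also $\int cf'\,d\nu_t\le KE\le K$. Applying Cauchy–Schwarz to (5), we obtain
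$$(1-E^2-v)_+^2\le\frac{2K^2}{w_*}\big[(K+1)E-\mu\big].$$
Let $t\to\infty$. Lemma 1(a) and $\mu_c=(K+1)E_*$ give the inequality in (4). Since $E_*<1$, it is incompatible with $E_\infty\le E_*$.

Now choose $t$ and $E'$ with $E_*<E'<E(t)$. By Lemma 1 and concentration, w.h.p. all but an exponentially small part of the sphere has $u(\sigma_t)\ge E'$. Since $u$ increases along (1), almost all of these points end in states with $u\ge E'$. By Lemmas 2(a) and 3, such states form an exponentially small fraction of all states. ∎

### B. Glasses whose quench has almost no entropy

Degree $n$ of $f$ contributes $nw_n$ to $K$. Call $f$ *$\varepsilon$-graded* if
$$\sum_{j\le n<2j}nw_n\le\varepsilon\qquad\text{for every integer } j\ge2. \tag{6}$$
An example is
$$f(q)=w_1q+\varepsilon\sum_{n=2}^{P}\frac{q^n}{n^2}.$$
At fixed $\varepsilon$ it has $K\sim\varepsilon\ln P$, so $\Sigma\to\infty$ as $P\to\infty$. The statics of related multiscale landscapes was studied in Ref. [14].

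**Theorem 2.** *Let $f$ be $\varepsilon$-graded with $\varepsilon\le\frac14$, and put $\delta=60\,\varepsilon\ln(1/\varepsilon)$. For every $r>0$ there are a time $t_0$ and a family of at most $e^{\delta N}$ balls of radius $r$, determined by the sample, with the following property. For each fixed $t\ge t_0$, w.h.p. the time-$t$ flow carries all but an exponentially small part of the sphere into these balls.*

One ball therefore attracts a volume $\mathcal P$ with $N^{-1}\ln(1/\mathcal P)\le\delta+o(1)$. The exponent $\delta$ depends on neither $r$, $t$ nor $\Sigma$.

*Proof.* Divide $[0,K]$ into consecutive intervals $I_n$ of length $nw_n$. For $s\in I_n$ write $n(s)=n$ and $A(s)=A_n$. Then $A$ is nonincreasing. By (6), $1-w_1\le\varepsilon\sum_{i\ge1}2^{-i}=\varepsilon$, so Lemma 1(a) gives $A\le A_1\le6/5$. Define
$$g(s)=E+\int_0^sA(s')\,ds',\qquad\text{so that } g(K)=\mu.$$

*Step 1: the entropy is controlled by the failure of $g(s)\ge2\sqrt s$.* Let $m(t)$ be the limiting vector in Lemma 1. The quadratic term of $\Gamma(m(t))$ satisfies
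$$\frac12\sum(n+1)w_nA_n^2\ \ge\ \frac{E^2}2+\frac12\int_0^KA^2\,ds\ \ge\ \frac{g(1)^2}4+\int_1^K\Big(\frac{A}{\sqrt s}-\frac1{2s}\Big)ds.$$
Integration by parts gives
$$\int_1^K\frac{A}{\sqrt s}\,ds=\frac\mu{\sqrt K}-g(1)+\int_1^K\frac{g}{2s^{3/2}}\,ds.$$
For $\mu\ge0$ we have
$$\Omega(\mu)\le\frac12\ln K-\frac32+\frac\mu{\sqrt K}+\frac{(\mu_c-\mu)_+^2}{4K}.$$
Combine these three lines and discard the term $-(g(1)-2)^2/4$. By Lemma 1(a), as $t\to\infty$,
$$\Gamma(m(t))\le\int_1^K\frac{2\sqrt s-g(s)}{2s^{3/2}}\,ds+o(1). \tag{7}$$

*Step 2: the quench nearly satisfies $g(s)\ge2\sqrt s$.* Condition (6) implies
$$n(s_2)\ge2^{(s_2-s_1)/\varepsilon-1}\,n(s_1)\qquad(1\le s_1\le s_2\le K). \tag{8}$$
Let $a_0=6\varepsilon\log_2(1/\varepsilon)$. Fix $s\le K$ with $\sqrt s\ge1+2a_0$, and put $a=a_0\sqrt s$. Then $s-2a\ge(\sqrt s-2a_0)^2\ge1$. In (3) take $\lambda_n=|I_n\cap[s-2a,s-a]|/a$. This choice gives
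$$A_\lambda\le A(s-2a),\qquad L^2\le n(s-a)/a.$$
We use two elementary bounds on $[0,1]$:
$$f'(c)\ge\int_0^Kc^{\,n(\max(s,s'))}\,ds',\qquad c^{n-1}\sqrt{2(1-c)}\le n^{-1/2}\quad(n\ge2).$$
They show that the integral in (3) is at least $A_\lambda\big[sA(s)+\int_s^KA\big]-\beta$, where
$$\beta=LA_1\int_0^Kn(\max(s,s'))^{-1/2}ds'.$$
By (8) and $a\ge12\varepsilon$,
$$\beta\le A_1\sqrt{\frac2a}\;2^{-a/2\varepsilon}\Big(s+\frac{2\varepsilon}{\ln2}\Big)\le s\,\varepsilon^{3\sqrt s-1/2}\le\frac\varepsilon s.$$
The last step uses $s^2\le e^{4(\sqrt s-1)}$ and $\varepsilon^3\le e^{-4}$.

Put $\beta'=\varepsilon/s+Lv$. As $t\to\infty$, $Lv\to0$ uniformly in $s$, so eventually $\beta'<1$. Since $\mu=g(s)+\int_s^KA$, inequality (3) becomes
$$g(s)A_\lambda\ge1-\beta'+sA(s)A_\lambda.$$
Thus $A_\lambda>0$. Divide by it and use $(1-\beta')/A_\lambda+sA_\lambda\ge2\sqrt s\,(1-\beta')$. This yields
$$2\sqrt s-g(s)\le2\beta'\sqrt s+s\,[A(s-2a)-A(s)]. \tag{9}$$

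*Step 3: summation.* Insert (9) into (7). The first term contributes at most $\varepsilon+o(1)$. With $s=y^2$, the second contributes at most
$$\int_{1+2a_0}^{\sqrt K}\big[A((y-2a_0)^2)-A(y^2)\big]dy\le2a_0A_1.$$
These terms are absent if $\sqrt K<1+2a_0$. On the remaining range $\sqrt s<1+2a_0$ we use $g\ge0$, which gives a contribution of at most $4a_0$. Hence
$$\limsup_{t\to\infty}\Gamma(m(t))\le\varepsilon+6.4\,a_0<\delta.$$

Let $B$ be the compact set of limit points of $m(t)$. Apply Lemma 2(b) with radius $r/2$ and tolerance $\delta-\max_B\Gamma$. For all large $t$, both $v(t)$ and $\operatorname{dist}(m(t),B)$ are below $\eta/2$. So w.h.p. at least half of the sphere is carried into the resulting balls. Doubling their radius and using concentration completes the proof. ∎

### C. A basin of order one

We return to basins at $t=\infty$ and consider
$$f(q)=\Big(1-\frac\kappa p\Big)q+\frac\kappa p\,q^p. \tag{10}$$
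This is a mixture of two-spin and $(p+1)$-spin terms with $K\le1+\kappa$.

**Theorem 3.** *For every $\Sigma_0>0$ there are constants $\kappa,C$ and a sequence $p_0(N)$ such that, whenever $p\ge p_0(N)$, the model (10) has the following properties w.h.p.*

*(i) $e^{\Sigma_0N}\le N_s\le e^{CN}$.*

*(ii) There are at most four states whose basins together have volume at least $1-1/N$.*

The idea is that the two-spin term funnels almost all trajectories onto its softest mode before the roughness can trap them. Such alignment is classical in smooth wells, and Belabbas used a related effect near maxima [15]. Here the roughness has curvature of order one along the entire approach, far larger than the two-spin gaps, so it must be averaged out.

Let $\lambda_1>\lambda_2>\dots$ be the eigenvalues of $\nabla^2u_1$, and work in its eigenbasis. On the hemisphere $\sigma_1>0$ use the coordinates $y=\sqrt p\,(\sigma_2,\dots,\sigma_N)/\sigma_1$. Put $V_p(y)=p\,u_p(\sigma)$ and $M=\operatorname{diag}(\lambda_1-\lambda_i)_{i\ge2}$. Then (1) reads exactly
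$$\dot y=-My+F_p(y),\qquad F_p=\Big(1+\frac{|y|^2}p\Big)\Big(I+\frac{yy^T}p\Big)\nabla V_p. \tag{11}$$
Fix $N\ge3$ and let $p\to\infty$. Then $V_p$ converges in law, locally with all derivatives, to the stationary Gaussian field $V$ with covariance $(\kappa/N)e^{-|y-y'|^2/2}$, independent of $M$. Hence $p(u-\lambda_1/2)$ converges to
$$Q(y)=V(y)-\tfrac12\,y\cdot My,$$
and (11) converges to $\dot y=\nabla Q$. Write $y=(a,b)$ with $a$ the first coordinate. Then $M=\operatorname{diag}(\gamma,M_\perp)$, with $M_\perp\ge\gamma'>\gamma>0$. Define the discs
$$D_s=\{a=s,\ |b|\le s^{1/10}\}.$$

**Lemma 4.** *Almost surely, $Q$ has a nondegenerate local maximum whose basin under $\dot y=\nabla Q$ contains $D_s$ for all large $s$.*

*Proof of Theorem 3(ii).* Fix $N$ and $\eta>0$. Apart from volume $1/4N$, the quadrant $\sigma_1,\sigma_2>0$ consists of points with
$$\sqrt p/\Lambda\le a\le\Lambda\sqrt p,\qquad |b|\le\Lambda a,$$
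for some $\Lambda=\Lambda(N)\ge1$. On $|y|\le3\Lambda^2\sqrt p$, the derivatives of $V_p$ of each fixed order have variances bounded uniformly in $p$. A Gaussian union bound over unit cubes gives $|F_p(y)|\le C_1(1+|y|)^{1/20}$ there, with probability at least $1-\eta$. Discarding another event of probability $\eta$, we may assume that $\gamma$ and $\gamma'-\gamma$ are bounded below. None of these constants depends on $p$.

Put $\vartheta=|b|/a$. As long as $a\ge s$ and $\vartheta\le2\Lambda$, equation (11) gives
$$\dot a=-\gamma a\,[1+O(s^{-19/20})],\qquad \dot\vartheta\le-(\gamma'-\gamma)\vartheta+C_2s^{-19/20}.$$
For large fixed $s$, the bound on $\vartheta$ is therefore preserved. The trajectory reaches $a=s$ after a time that diverges with $p$. For large $p$ it arrives with $\vartheta\le C_3s^{-19/20}$, and hence inside $D_s$.

By Lemma 4 we may also take $s$ so large that, with probability at least $1-\eta$, the disc $D_s$ lies in the basin of one hyperbolic sink of $\nabla Q$. This is an open condition on the vector field in the local $C^1$ topology. It therefore holds for (11) with probability at least $1-2\eta$ when $p$ is large, and the sink is then a state.

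The other three quadrants are treated in the same way. As $\eta$ was arbitrary, (ii) holds at fixed $N$ with probability tending to one as $p\to\infty$.

*Proof of Theorem 3(i).* By (F1) and the Kac–Rice formula, the mean number of critical points depends only on $N$ and $K$, and is at most exponential in $N$ for $K\le1+\kappa$. Markov's inequality gives the upper bound.

For the lower bound put $X=V/\sqrt\kappa$. Choose $2\lceil e^{\Sigma_0N}\rceil$ groups of $\lceil e^{200N}\rceil$ points each, with all mutual distances at least $4$. They fit in a ball about the origin whose radius $\Lambda_0$ depends only on $\Sigma_0$. For each point $y$, the variable
$$Y_y=\max_{|z-y|=1}\big[X(z)-e^{-1/2}X(y)\big]$$
is independent of $X(y)$. The Sudakov–Fernique inequality gives $\mathbb EY_y\le1$, so Gaussian concentration gives $\mathbb P(Y_y>4)\le e^{-9N/2}$.

Correlations within a group are at most $e^{-8}$. By the same two inequalities, the maximum of $X$ over a group exceeds $19.9$ with probability $1-o(1)$. The probability that the group contains a point with both $X\ge19.9$ and $Y_y>4$ is at most $2e^{(200-198-4.5)N}\to0$. By Markov's inequality, w.h.p. at least half of the groups contain a point with
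$$X(y)-\max_{|z-y|=1}X(z)\ge19.9\,(1-e^{-1/2})-4>3.$$

W.h.p. $\|M\|\le5$, so the quadratic part of $Q$ changes by at most $5(\Lambda_0+1)$ between $y$ and any such $z$. Choose $\kappa$ with $3\sqrt\kappa>5(\Lambda_0+1)$. Then on at least $e^{\Sigma_0N}$ disjoint unit balls, $Q$ is larger at the center than anywhere on the boundary. This is an open condition, so it passes to $u$ for $p\ge p_0(N)$. Each of these balls then contains a state. ∎

## IV. Discussion

Configurational entropy does not determine the size of the largest basin, even in isotropic Gaussian landscapes. Theorem 1 shows that the estimate $\mathcal P\sim1/N_s$ is exponentially wrong in every mixed model.

Theorem 2 identifies a mechanism that removes almost all of the entropy. The inequality $g(s)\ge2\sqrt s$ says, roughly, that a point remains stable when the interactions above order $n(s)$ are removed. Most states of a strongly complex graded model fail this test: they sit on coarse saddles and are held there by finer roughness. The quench nearly passes the test at every scale, and by (7) few places do.

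The two constructions have different limitations. Theorem 2 concerns a fixed mixture, whose states include $e^{N(\Sigma-\eta)}$ with extensive barriers for each $\eta>0$ (Appendix II). However, it takes $N\to\infty$ first and resolves the outcome into small balls rather than individual minima. Theorem 3 concerns exact basins and improves "polynomially small" to a constant. However, we give no explicit bound on $p_0(N)$, and the barriers constructed there are of order $N/p$, so it is a zero-temperature statement.

We have proved no upper bounds on basins. In particular, we do not decide whether the two- and three-spin family itself has the critical point $x_c$ proposed in Ref. [1].

## Appendix I

### Proof of Lemma 1

We work with a discrete form of the dynamical equations [6]. The input is the state evolution theorem of El Alaoui, Montanari and Sellke [16, Proposition 3.1], which for linear iterations says the following. Let $\sigma_0\sim\mathcal N(0,I/N)$ be independent of $u$. For deterministic coefficients $\varrho_k,R_{kl}$, define
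$$\sigma_k=\varrho_k\sigma_0+h\sum_{l<k}R_{kl}z_l,\qquad z_k=\nabla u(\sigma_k)-h\sum_{l<k}R_{kl}f'(C_{kl})\sigma_l,$$
$$C_{kl}=\varrho_k\varrho_l+h^2\sum_{i<k,\,j<l}R_{ki}R_{lj}f(C_{ij}). \tag{12}$$
Then $\sigma_k\cdot\sigma_l\to C_{kl}$, $z_k\cdot z_l\to f(C_{kl})$ and $z_k\cdot\sigma_0\to0$ in probability.

Consider the Euler scheme $\sigma_{k+1}=\sigma_k+h(\nabla u(\sigma_k)-\mu_k\sigma_k)$, where
$$\mu_k=\lim_N\sigma_k\cdot\nabla u(\sigma_k)=h\sum_{l<k}R_{kl}\big[f(C_{kl})+C_{kl}f'(C_{kl})\big]. \tag{13}$$
By induction it has the form above, with $R_{k+1,k}=1$ and
$$R_{k+1,l}=(1-h\mu_k)R_{kl}+h^2\sum_{l<j<k}R_{kj}f'(C_{kj})R_{jl}. \tag{14}$$
The $\varrho_k$ obey the same recursion, summed over $0\le j<k$, with $\varrho_0=1$.

By (F2), on a bounded time interval the scheme stays within $O(h)+o(1)$ of the flow started at $\sigma_0/|\sigma_0|$. Thus $C_{kk}=1+O(h)$ and the $\mu_k$ are bounded. For small $h$, (12) and (14) then show inductively that $\varrho$, $R$ and $C$ are nonnegative.

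Recursion (14) is monotone in its coefficients. Replace $\mu_k$ and $f'(C_{kj})$ by constants $\bar\mu$ and $\bar K$. Expanding in powers of $\bar K$ shows that, as $h\to0$ with $(k-l)h\to\tau$, the solution tends locally uniformly to
$$e^{-\bar\mu\tau}\sum_{i\ge0}\frac{\bar K^i\tau^{2i}}{i!\,(i+1)!}=\int e^{(\omega-\bar\mu)\tau}\rho_{\bar K}(d\omega). \tag{15}$$
Taking $\bar\mu=0$ and $\bar K=2K$ bounds $R$ on bounded time intervals. For $k=\lfloor t/h\rfloor$, the measures $h\sum_{l<k}R_{kl}\delta_{C_{kl}}$ therefore have a subsequential limit $\nu_t$ on $[0,1]$.

Append the point $\theta\sigma_k$ to the iteration. State evolution gives
$$\sum_n\theta^nm_n(\sigma_k)=\sigma_k\cdot\nabla u(\theta\sigma_k)\to h\sum_{l<k}R_{kl}\big[f(\theta C_{kl})+\theta C_{kl}f'(\theta C_{kl})\big].$$
Comparing powers of $\theta$ and letting $h\to0$ identifies the limit of $m_n(\sigma_t)$. Convergence of the speed follows in the same way from $|\sigma_{k+1}-\sigma_k|/h$.

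*Part (b).* Choose vectors $X_k$ with Gram matrix $C$, and set
$$\Phi(X)=\bigoplus_n\sqrt{w_n}\,X^{\otimes n},\qquad Y_k=h\sum_{l<k}R_{kl}\Phi(X_l).$$
Equation (12) says that $C_{kl}=\varrho_k\varrho_l+Y_k\cdot Y_l$. Consequently
$$|Y_k|\le|X_k|,\qquad |Y_k-Y_j|\le|X_k-X_j|. \tag{16}$$
Equation (14) becomes
$$\frac{Y_{k+1}-Y_k}h+\mu_kY_k=\Phi(X_k)+h\sum_{j<k}R_{kj}f'(C_{kj})Y_j.$$
Pair this with $\Psi=\bigoplus_n\lambda_nw_n^{-1/2}X_k^{\otimes n}$. Up to errors that vanish as $h\to0$ along the subsequence,
$$|\Psi|=L,\qquad\Phi(X_k)\cdot\Psi=1,\qquad Y_k\cdot\Psi=A_\lambda.$$
By (16), the difference quotient contributes at most $Lv$, and $Y_j\cdot\Psi\ge A_\lambda-L\sqrt{2(1-C_{kj})_+}$ up to such errors. Also $Y_j\cdot\Psi\ge0$, because $R$ and $C$ are nonnegative. Letting $h\to0$ proves (3).

*Part (a).* Projecting the $n$th component of $Y_k$ on $X_k^{\otimes n}$ and using (16) gives $\sum w_nA_n^2\le1$, and hence $E\le1$. We have $E(t)=\int_0^tv^2$, and $v$ is Lipschitz by (F2). Thus $E$ increases to a limit and $v\to0$.

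Suppose that $\mu(t_i)\le\mu_c-3\eta$ for some small $\eta>0$ and times $t_i\to\infty$. Fix $\tau_0$. Since $v\to0$, on $[t_i-\tau_0,t_i]$ all correlations tend to one and $\mu$ varies by $o(1)$. For large $i$ and small $h$ we may therefore bound $R$ from below on this interval by the constant-coefficient solution with $\bar\mu=\mu_c-2\eta$ and $2\sqrt{\bar K}=\mu_c-\eta$. By (13), $\mu(t_i)$ is then at least half the integral of (15) over $[0,\tau_0]$. But (15) now grows exponentially, which is a contradiction for large $\tau_0$. ∎

### Proof of Lemma 4

The dimension and $M$ are fixed here. Almost surely $Q$ is a Morse function and $|\nabla V|=o(|y|)$, so every trajectory converges to one of finitely many critical points.

The derivatives of $V$ have bounded variance, and their integrals over $[0,a]$ in the first coordinate have variance $O(a)$. Apply a union bound over unit cubes and the Borel–Cantelli lemma. Almost surely, for some large $s_0$ and all $|\alpha|\le3$,
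$$|\partial^\alpha V|\le a^{1/20},\qquad\Big|\int_0^a\partial^\alpha V(a',b)\,da'\Big|\le a^{3/5}$$
throughout the tube $a\ge s_0$, $|b|\le a^{1/10}$. The flow points inward on the side of this tube, and $a$ decreases within it.

*Contraction.* Using $a$ as the independent variable,
$$\frac{db}{da}=U(a,b)=\frac{M_\perp b-\nabla_bV}{\gamma a-\partial_aV}=O(a^{-0.9}),\qquad D_bU=\frac{M_\perp-\nabla_b^2V}{\gamma a}+O(a^{-1.8}).$$
Define
$$G=I+\frac1{\gamma a}\int_0^a\nabla_b^2V(a',b)\,da'=I+O(a^{-0.4}).$$
Along a trajectory, $dG/da=\nabla_b^2V/(\gamma a)+O(a^{-1.3})$. If $\zeta$ solves the variational equation $d\zeta/da=(D_bU)\zeta$, the oscillating terms cancel:
$$\frac{d(G\zeta)}{da}=\Big[\frac{M_\perp}{\gamma a}+O(a^{-1.3})\Big]G\zeta.$$
The error is integrable and $M_\perp\ge\gamma$. So the propagator from $a=s$ down to $a=s_0$ satisfies
$$\|\Pi(s_0,s)\|\le Cs_0/s. \tag{17}$$
The images of the discs $D_s$ in $D_{s_0}$ are nested and have diameter $O(s^{-0.9})$. They shrink to a point $(s_0,b_*)$. Let $y_*(t)$ be the trajectory through this point. Basins are open, so it remains to show that $y_*$ almost surely converges to a local maximum.

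*Avoidance of saddles.* Replace $V$ by $V+\theta\varphi$, with $\varphi$ a Schwartz function and $\theta$ small. The estimates above persist. By (17), $b_*$ is continuously differentiable in $\theta$, with derivative
$$-\int_{s_0}^\infty\Pi(s_0,a)\,\partial_\theta U\,da.$$
At $\theta=0$ this is a continuous linear functional of $\varphi$.

Suppose $y_*$ converges to a critical point that is not a local maximum. By the stable manifold theorem with parameters, its local stable manifold lies in a hypersurface $\chi=0$, where $\nabla\chi\ne0$ and $\chi$ depends differentiably on the perturbation. Fix a late time $T$, and let $\Delta_\varphi(\theta)$ be the value of $\chi$ on the perturbed trajectory at time $T$. For small $\theta$, convergence to the perturbed critical point requires $\Delta_\varphi(\theta)=0$. Indeed, a trajectory that passes close to this point and then leaves its neighborhood has exceeded the critical value of $Q$, and cannot return.

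The derivative $\Delta_\varphi'(0)$ is a continuous linear functional on Schwartz space. For $\varphi$ supported near an intermediate point of $y_*$, it equals
$$\int\psi(t)\cdot\nabla\varphi(y_*(t))\,dt.$$
Here $\psi\ne0$ is the pullback of $\nabla\chi$ along the flow, and $\psi\perp\dot y_*$. Choose $\varphi$ vanishing on the curve, with gradient there equal to a nonnegative bump times $\psi$. The integral is then positive, so the functional is nonzero.

Now $V$ has an expansion with independent Gaussian coefficients in the functions $\varphi_\alpha=y^\alpha e^{-|y|^2/2}$, whose span is dense in Schwartz space. Hence $\Delta'_{\varphi_\alpha}(0)\ne0$ for some $\alpha$. It follows that there is a rational ball such that $y_*$ converges to a point in it for $\theta=0$, but not for small $\theta\ne0$.

For a given $\alpha$ and ball, the fields with this property meet each line parallel to $\varphi_\alpha$ in a set of isolated points, which is countable. They have probability zero by Fubini's theorem. A countable union over $\alpha$ and the balls completes the proof. ∎

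## Appendix II

We repeatedly use the estimate $\operatorname{Area}(S)\,(N/2\pi)^{(N-1)/2}=e^{N/2+o(N)}$.

### Proof of Lemma 2

*Part (a).* By (F2) and (F3), w.h.p. every state has bounded $m$, has $\mu\ge\mu_c-o(1)$, and satisfies $|\det(W-\mu)|\le e^{N\Omega(\mu)+o(N)}$. Apply the Kac–Rice formula to critical points with these properties. By (F1), their mean number has exponent at most the supremum of $\Gamma$ over the allowed $m$.

Maximizing over $m$ at given $\mu$ and $u$ gives
$$\Gamma\le\Theta(\mu)-\frac{(u-\mu/(K+1))^2}{2\varsigma},\qquad\Theta(\mu)=\frac12+\Omega(\mu)-\frac{\mu^2}{2(K+1)}.$$
Here $\varsigma=\sum w_n/(n+1)-1/(K+1)$, which is positive for a mixed model by Jensen's inequality. We have $\Theta(\mu_c)=\Sigma$, and for $\mu\ge\mu_c$,
$$\Theta'(\mu)\le-\frac{K-1}{\sqrt K(K+1)}.$$
The value $\Sigma$ is thus attained only at $\mu=\mu_c$, $u=E_*$. Markov's inequality proves (a). The bound $\Gamma\le\Theta$, valid for every $f$, also proves the upper bound in Lemma 3.

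*Part (b).* Approximate critical points were related to Kac–Rice counts in Ref. [17]. We give a direct argument. Let $p_\tau$ be the centered Gaussian density on $\mathbb R^{N-1}$ with covariance $\tau^2I/N$, and let $B^+$ be a small neighborhood of $B$. With $d\sigma$ the surface measure, put
$$Z=\int_S\mathbf 1\{m(\sigma)\in B^+\}\,e^{N\Omega(\mu(\sigma))}\,p_\tau(\nabla^\perp u(\sigma))\,d\sigma.$$
By (F1) and Markov's inequality, w.h.p. $Z\le\exp N(\max_B\Gamma+\delta/2)$.

Let $\sigma_*$ belong to the set to be covered, and put $J=W-\mu$ there. By (F2) and (F3), we can fix $\iota>0$ so that w.h.p., for all such points,
$$\det(J^2+\iota^2)^{1/2}\le e^{N(\Omega(\mu)+\delta/8)}.$$
Use the chart $\sigma=\sqrt{1-|y|^2}\,\sigma_*+y$, with $y\perp\sigma_*$. Its area element is at least one, and $|\nabla^\perp u|\le\eta+|Jy|+C|y|^2$. The probability density
$$\det(J^2+\iota^2)^{1/2}\,p_\tau(Jy)\,e^{-N\iota^2|y|^2/2\tau^2}$$
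gives mass at least $3/4$ to the region $|Jy|^2+\iota^2|y|^2\le4\tau^2$.

Choose $\tau$ sufficiently small, and then $\eta\ll\delta\tau$. This region then lies within distance $r/2$ of $\sigma_*$. On it, $m\in B^+$, the value of $\Omega(\mu)$ changes by at most $\delta/8$, and $|\nabla^\perp u|^2\le|Jy|^2+\delta\tau^2/4$. It therefore contributes at least $e^{-\delta N/2}$ to $Z$. A maximal $r$-separated subset thus has at most $Ze^{\delta N/2}$ points, and the balls of radius $r$ about them form the required cover. ∎

### Proof of Lemma 3

Only the lower bound remains. We use a second moment, as in Ref. [3], followed by concentration in the manner of Frieze [18].

*First moment.* Fix $\mu_0=\mu_c+3\gamma$ with $\gamma>0$ so small that $\Theta(\mu_0)>0$. Let $Z$ count the critical points with
$$|\mu-\mu_0|\le1/N,\qquad\|W\|\le\mu_c+\gamma,\qquad|N^{-1}\ln\det(\mu-W)-\Omega(\mu_0)|\le\zeta_N,$$
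where $\zeta_N\to0$ slowly. Set $Z=0$ unless $u$ obeys the bounds (F2) with a large constant.

Conditioning on $\nabla^\perp u=0$ and on $\mu$ at one point adds a bounded mean and reduces the covariance. By Anderson's inequality, the bounds (F2) still hold w.h.p. The Kac–Rice formula therefore gives $\mathbb EZ=e^{N\Theta(\mu_0)+o(N)}$.

The counted points have spherical Hessian at most $-\gamma$. They are thus centers of disjoint caps of fixed radius, on whose boundaries $u$ is lower by a fixed amount. In particular, their mutual overlaps are at most some $q_1<1$.

*Pairs.* Take two points with overlap $q$, and write $y=f(q)$, $y'=f'(q)$ and $g=y+qy'$. In each direction orthogonal to both points, the two gradient components have correlation $y$. Let $T_1,T_2$ be the tangential derivatives at each point toward the other. In units of $1/N$,
$$\operatorname{Cov}(\mu_1,\mu_2)=qg,\qquad\operatorname{Cov}(\mu_1,T_2)=g\sqrt{1-q^2},\qquad\operatorname{Cov}(T_1,T_2)=(1-q^2)y'-qy.$$
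Since $f$ maps the unit disc into itself, the Schwarz–Pick lemma gives
$$y'\le\frac{1-y^2}{1-q^2}=:e^{2\ell}. \tag{18}$$
Together with $w_1<1$, this shows that $(T_1,T_2)$ is nondegenerate for $q\in[-\eta,q_1]$ and small $\eta$. Given $T_1=T_2=0$, the variance of $\mu_1+\mu_2$ is $2(K+e^z)/N$, where
$$e^z=\frac{1-y^2+(1-qy)y'}{1-qy+(1-q^2)y'}.$$
The determinants are bounded by the definition of $Z$. By Kac–Rice, the exponent of the mean number of pairs at overlap $q$ is therefore at most
$$2\Theta(\mu_0)-\ell+\frac{\mu_0^2}{\mu_c^2}F,\qquad F=\frac{4K}{K+1}-\frac{4K}{K+e^z}=\int_{\ln K-z}^{\ln K}\operatorname{sech}^2\frac\omega2\,d\omega. \tag{19}$$

We claim that $\sup_{0<q<1}F/\ell<1$. Put $d=\operatorname{artanh}q-\operatorname{artanh}y$ and $T=\tanh^2(d/2)$, and note that $0<\ell<d$. Then
$$e^{z-\ell}=\frac{e^\ell+y'\cosh d}{e^\ell\cosh d+y'}.$$
This increases with $y'$. By (18) and convexity of $\operatorname{artanh}$,
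$$z-\ell\le2\operatorname{artanh}\big(T\tanh\tfrac\ell2\big)\le T\ell.$$
Convexity of $f$ gives $K\ge(1-y)/(1-q)=e^{\ell+d}$. Since $\operatorname{sech}$ decreases on the positive axis,
$$F\le\int_{d-T\ell}^{d+\ell}\operatorname{sech}^2\frac\omega2\,d\omega<T\ell+(1-T)\ell=\ell.$$
As $q\to0$ we have $T,\ell\to0$, so $\limsup F/\ell\le4K/(K+1)^2<1$. As $q\to1$ we have $F\to(K-1)/(K+1)$ and $\ell\to\frac12\ln K$, whose ratio is also less than one. This proves the claim.

For small $\gamma$, the exponent (19) is therefore at most $2\Theta(\mu_0)$ on $[0,q_1]$. By continuity, it exceeds this value by only $o_\eta(1)$ on $[-\eta,0]$.

More negative overlaps need no computation. At most $1+1/\eta$ unit vectors can have all mutual overlaps below $-\eta$. By Turán's theorem, at least $Z^2/(1+1/\eta)$ ordered pairs, diagonal included, have overlap at least $-\eta$. Letting $\eta\to0$ gives $\mathbb EZ^2\le e^{o(N)}(\mathbb EZ)^2$.

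*Conclusion.* By the Paley–Zygmund inequality, $Z\ge\frac12\mathbb EZ$ with probability $e^{-o(N)}$. By Gaussian isoperimetry, w.h.p. the vector of standard Gaussian couplings lies within distance $o(\sqrt N)$ of such a sample. The two functions $u$ then differ uniformly by $o(1)$, so each of the disjoint caps still contains a state, surrounded by a barrier of order $N$ in $H$. Thus w.h.p. $N_s\ge e^{N\Theta(\mu_0)-o(N)}$. Letting $\gamma\to0$ completes the proof. ∎
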